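# Limits of controlling a mechanical oscillator by its heat bath temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermally expanding piston can displace a mechanical oscillator (the membrane) when only the temperature of their common bath is changed. This effect has been described by a postulated temperature-dependent force that adds no noise. We drop the postulate and optimize over all temperature-independent Hamiltonians of the membrane and the piston, at any temperature and coupling strength. We find all forces for which the noiseless description can be exact. They are the affine functions of the membrane's thermal energy, and three temperatures suffice to exclude any other law. We derive the least heat that a noiseless displacement consumes, and construct Hamiltonians that approach it at all temperatures simultaneously. In the quantum regime, the required heat capacity exceeds the bounds given by the relative entropy and the quantum Fisher information by a factor exponential in $\hbar\omega/k_BT$. We also determine the largest signal-to-noise ratio that any piston can reach with a given heat. It grows exponentially with the heat, whereas for a noiseless force it grows only linearly.

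## I. Introduction

Displaced low-noise states of mechanical oscillators are usually prepared with coherent optical or microwave fields [1]. Kolář, Ryabov and Filip proposed to obtain them from a change of the ambient temperature alone [2]. In their scheme a piston exerts a force $f(T)$ on a membrane of mass $m$ and frequency $\omega$. For $k_BT\gg\hbar\omega$, the position then acquires the signal-to-noise ratio $\mathrm{SNR}=f(T)^2/(m\omega^2k_BT)$. The function $f(T)$ is an input of that model, and the fluctuations of the piston and the back action on it are neglected. A subsequent study treated a temperature-dependent frequency in the same phenomenological way [3].

Microscopically, a temperature-dependent Hamiltonian is a Hamiltonian of mean force, obtained by tracing out part of a larger equilibrium system [4,5]. It is usually computed from a given coupling. Assessing the scheme of Ref. [2] requires the opposite direction: we need to know which forces can arise, what they cost, and whether another piston would do better. Partial answers follow from general inequalities. The quantum Fisher information of a subsystem is limited by the total heat capacity [6], with related bounds at strong coupling [7]. The monotonicity of the relative entropy [8] and the associated uncertainty relation [9] constrain finite changes. These inequalities do not decide which forces are possible, and we will see that they are far from attainable near the ground state.

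We analyze an arbitrary quantum piston with an arbitrary coupling to the membrane, and obtain three results. The first is a complete list of the forces that displace the thermal state without distorting it. The second is the optimal SNR at a given heat. The third is the exact minimal heat of an undistorted displacement.

Some of our tools are known. Matsumoto showed that the least classical relative entropy from which two quantum states can be generated is their Belavkin–Staszewski entropy [10,11]. The lower bound in our third result is an oscillator instance of this principle, and its differential form is a right-logarithmic-derivative bound [12]. We prove it directly, evaluate it, and show that Hamiltonian pistons saturate it. The classical step of our second result is the known bound on divergences at given means and variances [13,14].

Section II defines the model. Section III treats the admissible forces and the SNR, and Sec. IV the heat and the heat capacity. Section V concludes. The Appendices contain the construction of the optimal Hamiltonian and two estimates.

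## II. The model

The bare membrane has the Hamiltonian $H_0=P^2/2m+m\omega^2X^2/2$, eigenstates $|n\rangle$, number operator $N$, and zero-point variance $\ell^2=\hbar/2m\omega$. By a *piston* we mean any quantum system together with a temperature-independent Hamiltonian $H$ of the membrane and that system. We require only that $Z=\mathrm{Tr}\,e^{-\beta H}$ be finite for all $\beta=1/k_BT>0$.

The whole device is weakly coupled to the bath. Let $|j\rangle$ be an eigenbasis of $H$ with energies $E_j$, and let $\sigma_j$ be the reduced state of the membrane in $|j\rangle$. In equilibrium the membrane is in the state

$$\rho(T)=\sum_j p(j)\,\sigma_j,\qquad p(j)=e^{-\beta E_j}/Z. \tag{1}$$

We change the temperature from $T_0$ to $T_1>T_0$, and label all quantities accordingly. The membrane moves by $d=\langle X\rangle_1-\langle X\rangle_0$. Since $H$ is fixed, no external work is done, and the absorbed heat is $Q=U(T_1)-U(T_0)$ with $U=\langle H\rangle$. This quantity does not depend on how the interaction energy is assigned. Cooling releases the same heat and needs no separate treatment.

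Because $\ln(p_1/p_0)=(\beta_0-\beta_1)E_j+\text{const}$, we have

$$(\beta_0-\beta_1)Q=\sum_j(p_1-p_0)\ln\frac{p_1}{p_0}=\int_0^1 I_\lambda\,d\lambda, \tag{2}$$

where

$$I_\lambda=\sum_j\frac{(p_1-p_0)^2}{p_\lambda},\qquad p_\lambda=(1-\lambda)p_0+\lambda p_1 .$$

The states assumed in Ref. [2] are the displaced thermal states

$$G(T,d)=(1-q)\,e^{-idP/\hbar}q^Ne^{idP/\hbar},\qquad q=e^{-\beta\Delta},\qquad \Delta=\hbar\omega/\epsilon . \tag{3}$$

For $\epsilon=1$ this is the Gibbs state of $H_0-fX$ with $f=m\omega^2d$. For $\epsilon<1$ it has the effective temperature $\epsilon T$, which Ref. [2] reaches by additional laser cooling. We fix any $\epsilon>0$ and call a piston *noiseless* at $T$ if $\rho(T)$ has the form (3). The position variance of this state is

$$V(T)=\ell^2\coth(\beta\Delta/2). \tag{4}$$

For $\epsilon=1$, the thermal energy of the bare membrane is $U_0=m\omega^2V$.

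In the position representation,

$$\langle x|G|x'\rangle=\frac1{\sqrt{2\pi V}}\exp\left[-\frac{(\bar x-d)^2}{2V}-\frac{m^2\omega^2V(x-x')^2}{2\hbar^2}\right],\qquad \bar x=\frac{x+x'}2 .$$

Multiplying by $e^{s\bar x}$ with real $s$ and completing the square gives

$$e^{sX/2}\,G(T,d)\,e^{sX/2}=e^{sd+s^2V/2}\,G(T,d+sV). \tag{5}$$

We introduce the normalizable vectors

$$|\psi_n\rangle=e^{sX/2}|n\rangle,\qquad |\phi_n\rangle=e^{-sX/2}|n\rangle,\qquad \langle\phi_n|\psi_k\rangle=\delta_{nk}. \tag{6}$$

Equation (5) with $d=0$ becomes

$$G(T,sV)=\frac1{Z_s}\sum_n q^n|\psi_n\rangle\langle\psi_n|,\qquad Z_s=\frac{e^{s^2V/2}}{1-q}. \tag{7}$$

The vectors $\psi_n$ do not depend on temperature. Equation (7) therefore already has the form (1), with energies $n\Delta$.

## III. Mechanical characteristics

We first ask which displacements a noiseless piston can produce.

**Result 1.** *If a piston is noiseless on a set of temperatures, then on that set*

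$$\langle X\rangle_T=d_*+sV(T) \tag{8}$$

*with constants $d_*$ and $s$. Conversely, for every $d_*$ and $s$ there is a piston with $\rho(T)=G(T,d_*+sV(T))$ at all $T>0$.*

The converse is proved in Appendix A. For the first part, it suffices to show that any three points $(V,\langle X\rangle)$ are collinear. Take $T_0<T_1$ and an intermediate temperature with $\beta_\theta=(1-\theta)\beta_0+\theta\beta_1$, $0<\theta<1$. Denote the three displacements by $d_0,d_\theta,d_1$. We choose $s$ and the origin of $X$ so that $d_0=sV_0$ and $d_1=sV_1$. We must show that $\eta=d_\theta-sV_\theta$ vanishes.

For any vector $\phi$, Eq. (1) gives $Z\langle\phi|\rho|\phi\rangle=\sum_je^{-\beta E_j}\langle\phi|\sigma_j|\phi\rangle$, a sum of nonnegative terms. Hölder's inequality yields

$$\langle\phi|\rho_\theta|\phi\rangle\le e^{\Gamma}\langle\phi|\rho_0|\phi\rangle^{1-\theta}\langle\phi|\rho_1|\phi\rangle^{\theta},\qquad e^\Gamma=\frac{Z_0^{1-\theta}Z_1^{\theta}}{Z_\theta}. \tag{9}$$

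We test this on $\phi_n$. By Eq. (5) with $s\to-s$, the element $\langle\phi_n|G(T,d)|\phi_n\rangle$ equals $\langle n|G(T,d-sV)|n\rangle$ times a positive factor independent of $n$. The known number distribution of a displaced thermal state [15] then gives

$$\langle\phi_n|\rho_{i}|\phi_n\rangle=\kappa_iq_i^n\quad(i=0,1),\qquad \langle\phi_n|\rho_\theta|\phi_n\rangle=\kappa_\theta q_\theta^nL_n(-y). \tag{10}$$

Here the $\kappa$'s are positive and independent of $n$, $y=(\eta/\ell)^2\sinh^2(\beta_\theta\Delta/2)$, and

$$L_n(-y)=\sum_{k=0}^n\binom nk\frac{y^k}{k!}\ge1+ny \tag{11}$$

is a Laguerre polynomial. Since $q_\theta=q_0^{1-\theta}q_1^\theta$, the powers of $q$ cancel in Eq. (9). Hence $L_n(-y)$ is bounded in $n$, which forces $y=0$ and $\eta=0$.

For $\epsilon=1$, Result 1 says that the only possible noiseless forces are

$$f(T)=f_*+s\,\frac{\hbar\omega}{2}\coth\frac{\hbar\omega}{2k_BT}. \tag{12}$$

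This has the form of Grüneisen's law [16], which is usually derived as a quasi-harmonic approximation. Here it is exact and unavoidable, and the frequency in it must be that of the membrane.

The linear law $f\propto T-T_0$ of Ref. [2] is the high-temperature limit of Eq. (12), and so receives a microscopic justification. It cannot be exact at three temperatures, because $U_0(T)$ is strictly convex. The obstruction also survives small errors. Appendix B shows that reproducing three states that violate Eq. (8), to an accuracy $\delta$, requires a heat that diverges at least as $\sqrt{\ln(1/\delta)}$.

We now allow the piston to add noise of any kind. Define $u\ge0$ by

$$4u\tanh u=(\beta_0-\beta_1)Q. \tag{13}$$

**Result 2.** *(a) If $\mathrm{Var}X\le V_X$ and $\mathrm{Var}P\le V_P$ at both temperatures, then*

$$\mathrm{SNR}\equiv\frac{d^2}{V_X}\le4\left(1-\frac{\hbar^2}{4V_XV_P}\right)\sinh^2u . \tag{14}$$

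*For $V_XV_P>\hbar^2/4$, the right side is the supremum over all pistons that obey these variance limits and absorb at most the heat $Q$.*

*(b) Let $H=H_0+H_B-XF$, where $H_B$ and the bounded force $F$ act on the piston and $\mathrm{Tr}\,e^{-\beta H_B}<\infty$. Then, with $V_i=V(T_i)$ taken at $\epsilon=1$,*

$$\max_{i=0,1}\left[\mathrm{Var}_iX-V_i\right]\ge\frac{d^2}{4\sinh^2u}. \tag{15}$$

*A two-level piston approaches equality if the heat $Q_0=U_0(T_1)-U_0(T_0)$ of the bare membrane is supplied in addition.*

To prove the inequalities, let $\xi_j=\langle j|X|j\rangle$, and let $v$ be the larger of the variances of $\xi$ under $p_0$ and $p_1$. The variance of $\xi$ under $p_\lambda$ is at most $v+\lambda(1-\lambda)d^2$. Since $d=\sum_j(p_1-p_0)(\xi_j-c)$ for any constant $c$, the Cauchy–Schwarz inequality gives

$$I_\lambda\ge\frac{d^2}{v+\lambda(1-\lambda)d^2}.$$

Suppose $d\ne0$. Then $v>0$, since otherwise Eq. (2) would diverge. Writing $d^2=4v\sinh^2u'$, we find that the integral of the right side over $\lambda$ is $4u'\tanh u'$. Equations (2) and (13) imply $u'\le u$, so

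$$d^2\le4v\sinh^2u . \tag{16}$$

It remains to bound $v$. At either temperature,

$$\mathrm{Var}X=\mathrm{var}\,\xi+\sum_jp(j)\,\mathrm{Var}_{\sigma_j}X,\qquad \mathrm{Var}P\ge\sum_jp(j)\,\mathrm{Var}_{\sigma_j}P. \tag{17}$$

The Heisenberg relation for each $\sigma_j$, combined with the Cauchy–Schwarz inequality, shows that the product of the two sums is at least $\hbar^2/4$. Thus $v\le V_X-\hbar^2/4V_P$, which proves Eq. (14). For the linear coupling, Appendix C shows that the first sum in Eq. (17) is at least $V(T)$. This proves Eq. (15).

The limits are approached by a piston with a latent heat, a relative of the optimal two-level thermometer [17]. Take two levels with energies $E_-=0$ and $E_+=4u/(\beta_0-\beta_1)$, and with degeneracies in the ratio $g_+/g_-=e^{(\beta_0+\beta_1)E_+/2}$. This ratio is rational for a dense set of $u$. Let $F=\pm m\omega^2a$ on the two levels, so that the membrane is centered at $\pm a$.

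The coupling lowers both levels equally. The population difference is therefore $-\tanh u$ at $T_0$ and $+\tanh u$ at $T_1$. It follows that

$$d=2a\tanh u,\qquad \mathrm{Var}_iX-V_i=\frac{a^2}{\cosh^2u}=\frac{d^2}{4\sinh^2u}, \tag{18}$$

and that the absorbed heat is $Q_0+E_+\tanh u$. This completes part (b).

For part (a), we replace the membrane Hamiltonian on the two levels by $\Lambda N_\pm$. Here $N_\pm$ is the number operator of an oscillator centered at $\pm a$, whose ground state has a momentum variance slightly below $V_P$. As $\Lambda\to\infty$, the additional heat vanishes and $\mathrm{Var}X$ tends to $\hbar^2/4\mathrm{Var}P+d^2/(4\sinh^2u)$. The bound (14) is thus approached arbitrarily closely.

For large $Q$ we have $4\sinh^2u\simeq e^{(\beta_0-\beta_1)Q/2}$, so the optimal SNR is exponential in the heat. The uncertainty relation of Ref. [9] gives Eq. (14) without the bracket. The bracket makes the bound attainable, and it tends to zero as the membrane approaches a minimum-uncertainty state. Equation (15) shows, moreover, that a linearly coupled piston that moves the membrane cannot leave its thermal variance unchanged.

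## IV. Thermodynamics

We return to noiseless pistons and determine their cost. Let $W=m\omega^2d^2/2$ be the elastic energy of the displacement, which is the magnitude of the work identified in Ref. [2].

**Result 3.** *Among all pistons with $\rho(T_0)=G(T_0,d_0)$ and $\rho(T_1)=G(T_1,d_0+d)$, the infimum of the absorbed heat is*

$$Q_{\min}=\frac1\epsilon\left[m\omega^2(V_1-V_0)+W\,\frac{V_1+V_0}{V_1-V_0}\right]. \tag{19}$$

*A single sequence of pistons approaches this value for all pairs of temperatures along the law (8).*

We set $s=d/(V_1-V_0)$ and choose the origin so that both states have the form (7). For any real numbers $t_j$,

$$I_\lambda\ge\sum_j\left[2(p_1-p_0)t_j-p_\lambda t_j^2\right].$$

Take $t_j=\mathrm{Re}\,\mathrm{Tr}(\sigma_jY)$ for a bounded operator $Y$, not necessarily Hermitian. The Cauchy–Schwarz inequality gives $t_j^2\le\mathrm{Tr}(Y^\dagger\sigma_jY)$. Hence

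$$I_\lambda\ge2\,\mathrm{Re}\,\mathrm{Tr}[(\rho_1-\rho_0)Y]-\mathrm{Tr}[Y^\dagger\rho_\lambda Y],\qquad\rho_\lambda=(1-\lambda)\rho_0+\lambda\rho_1 . \tag{20}$$

The right side involves only the states of the membrane.

We choose $Y=\sum_{n\le r}c_n|\phi_n\rangle\langle\psi_n|$ with real $c_n$. Equations (6) and (7) give $\rho_i\phi_n=q_i^n\psi_n/Z_s(T_i)$, and therefore

$$\mathrm{Tr}(\rho_iY)=\sum_{n\le r}c_nw_i(n),\qquad\mathrm{Tr}(Y^\dagger\rho_iY)=\sum_{n\le r}c_n^2w_i(n). \tag{21}$$

Here $w_i(n)=q_i^n\|\psi_n\|^2/Z_s(T_i)$ is a probability distribution. Put $w_\lambda=(1-\lambda)w_0+\lambda w_1$ and $c_n=(w_1-w_0)/w_\lambda$. Letting $r\to\infty$ gives

$$I_\lambda\ge\sum_n\frac{(w_1-w_0)^2}{w_\lambda}.$$

The $w_i$ are Gibbs distributions with energies $n\Delta$ and partition function $Z_s$, so the identity (2) applies to them as well. Integration over $\lambda$ yields $Q\ge U_s(T_1)-U_s(T_0)$, where

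$$U_s=-\frac{\partial\ln Z_s}{\partial\beta}=\frac{m\omega^2}{\epsilon}\left(V+\frac{s^2V^2}{2}\right)+\text{const}. \tag{22}$$

Inserting the value of $s$ gives Eq. (19). The pistons of Appendix A have $U\to U_s$ at every temperature, which completes the proof.

The lower bound is stable. Since Eq. (20) is continuous in the states, Fatou's lemma gives $\liminf Q\ge Q_{\min}$ for any sequence of pistons whose states converge to the targets in trace norm.

For $\epsilon=1$, Eq. (19) reads

$$Q_{\min}=Q_0+W\,\frac{U_0(T_1)+U_0(T_0)}{U_0(T_1)-U_0(T_0)}. \tag{23}$$

The monotonicity of the relative entropy [8], applied to Eq. (2), gives only $Q\ge Q_0+W(T_1+T_0)/(T_1-T_0)$. The two expressions agree in the classical limit. In the quantum regime the denominator of Eq. (23) freezes out, and the true cost is much larger.

The difference is clearest in the heat capacity $C=dU/dT$ of the device. Suppose that the piston is noiseless on an interval of temperatures, with $\epsilon=1$, and let $\gamma=\hbar\omega/k_BT$. Differentiating Eq. (22) and using $V/V'=T\sinh\gamma/\gamma$, we obtain the sharp bound

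$$C(T)\ge c_0(T)+\frac{Tf'(T)^2}{m\omega^2}\,\frac{\sinh\gamma}{\gamma},\qquad c_0=\frac{dU_0}{dT}. \tag{24}$$

The relative entropy gives the same expression with $1$ in place of $\sinh\gamma/\gamma$. The quantum Fisher information [6] gives it with $(2/\gamma)\tanh(\gamma/2)$, which is smaller than the sharp factor by $\cosh^2(\gamma/2)$.

The capacity $d\langle H_0-f(T)X\rangle/dT$ introduced in Ref. [2] can be negative. There is no contradiction, because it leaves out the energy of the piston. A calorimeter that holds the whole device always measures more than $c_0$ when $f'\ne0$.

Results 1 and 3 also show that the cooled states of Ref. [2] can in principle be prepared without a laser. Let $\alpha=d/2\ell$, and let $\bar n=q_1/(1-q_1)$ be the final thermal occupation. The overlap of the final state with a coherent state is $1/(1+\bar n)$. For $\epsilon\to0$ at fixed temperatures and fixed $\alpha\neq0$, Eq. (19) becomes

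$$Q_{\min}\simeq k_BT_1\,\alpha^2\,\frac{\ln(1/\bar n)}{\bar n}. \tag{25}$$

An arbitrarily pure coherent state is thus reachable with a single bath, at a diverging cost.

Finally, we compare the two kinds of piston in the classical regime of Ref. [2], where $\mathrm{SNR}=d^2/V_1$. Equation (23) reduces to

$$Q_{\min}=k_B(T_1-T_0)+\frac{k_BT_1}{2}\,\frac{T_1+T_0}{T_1-T_0}\,\mathrm{SNR}. \tag{26}$$

The SNR of a noiseless piston is therefore at most linear in the heat. For $T_0=100$ K, $T_1=120$ K and $\mathrm{SNR}=10^4$, it needs $Q/k_B\approx6.6\times10^6$ K. The two-level piston of Eq. (18), with $d^2/V_1=4\sinh^2u=2\times10^4$, reaches the same SNR with $Q/k_B\approx1.2\times10^4$ K. In exchange, its position distribution is not Gaussian: the membrane occupies the wrong center with a probability of about $e^{-2u}$.

## V. New perspectives on thermal actuators

We have replaced the postulated force of Ref. [2] by an optimization over all pistons. An undistorted displacement is possible exactly when it follows Eq. (8), and its least cost is given by Eq. (19). If only the variances matter, the ultimate SNR is given by Eq. (14). A latent heat is then a far more efficient resource than a smooth expansion.

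These results concern equilibrium states and say nothing about switching times. The optimal noiseless Hamiltonian is an existence result rather than a device design, and by Eq. (15) it cannot have the simple coupling $-XF$. Finding a few-body model that approximates it is a natural next step. We have also left open whether the rate $\sqrt{\ln(1/\delta)}$ is attainable, and whether the gap $Q_0$ in Result 2(b) can be closed.

## Appendix A: Hamiltonian of the noiseless piston

We set $d_*=0$ by a translation. Each $\psi_n$ is a polynomial of degree $n$ times a Gaussian centered at $s\ell^2$. Hence $\mathcal K_r=\mathrm{span}\{\psi_0,\dots,\psi_r\}$ is also spanned by $e_0,\dots,e_r$, where $\{e_k\}$ is the number basis displaced by $s\ell^2$.

Fix an integer $g\ge1$. Choose successively $\mu_0\in[g,g+1)$ and $\mu_n\in[n,n+1)$ for $n\ge1$, so that every operator

$$M_n=\sum_{k=0}^n\mu_{n-k}|\psi_k\rangle\langle\psi_k| \tag{A1}$$

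has an integer trace. This is possible because $\mu_n$ enters $\mathrm{Tr}M_n$ with the coefficient $\|\psi_0\|^2=e^{s^2\ell^2/2}\ge1$. For $n>r$ we have

$$M_n\ge(n-r)\sum_{k\le r}|\psi_k\rangle\langle\psi_k|, \tag{A2}$$

and the last sum is positive definite on $\mathcal K_r$. Any fixed positive operator supported on $\mathcal K_r$ is therefore dominated by $M_n$ for all large $n$.

We construct mutually orthogonal projectors $\Pi_n$ with $\mathrm{Tr}_B\Pi_n=M_n$ and $\sum_n\Pi_n=1$, where $\mathrm{Tr}_B$ is the trace over the piston. Give the piston a countably infinite basis $\{|b\rangle\}$, and arrange the product vectors $e_k\otimes|b\rangle$ in a sequence. Every vector used below is a finite combination of them.

Let $M\ge0$ be supported on some $\mathcal K_r$ and have an integer trace $t$. Take $t$ purifications of $M/t$ on disjoint finite sets of piston states that have not been used so far. They span a projector with partial trace $M$, which we call a *fresh* projector for $M$. For $t=0$ it is zero.

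Suppose that $\Pi_0,\dots,\Pi_{n-1}$ have been built. Let $\omega_n$ be the first product vector outside the range of their sum, and let $\chi$ be its normalized component orthogonal to that range. Mark all piston states occurring in $\omega_n$ and $\chi$ as used, and put $\tau=\mathrm{Tr}_B|\chi\rangle\langle\chi|$. There are two cases.

1. If $\tau\le M_n$, let $\Pi_n$ be $|\chi\rangle\langle\chi|$ plus a fresh projector for $M_n-\tau$.
2. Otherwise, let $\Pi_n$ be a fresh projector for $M_n$.

In both cases $\Pi_n$ is orthogonal to the earlier projectors and has the partial trace $M_n$. In the second case $\Pi_n\omega_n=0$, so the next step has the same product vector, the same $\chi$ and the same $\tau$. By Eq. (A2), the first case then occurs after finitely many steps, and this product vector enters the range. Every product vector is eventually included, so $\sum_n\Pi_n=1$.

Now define the self-adjoint Hamiltonian $H=\Delta\sum_nn\,\Pi_n$. By Eqs. (A1) and (7),

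$$\mathrm{Tr}_B\,e^{-\beta H}=\sum_nq^nM_n=z(q)\,Z_s\,G(T,sV),\qquad z(q)=\sum_k\mu_kq^k . \tag{A3}$$

The series $z$ converges for all $q<1$. Thus $\rho(T)=G(T,sV)$ exactly at every temperature, and $Z=zZ_s$. Since $z\ge g$ and $\mu_k\le k+1$ for $k\ge1$,

$$0\le U-U_s=\Delta\,\frac{qz'(q)}{z(q)}\le\frac{2\Delta q}{g(1-q)^3}. \tag{A4}$$

Similarly, the excess heat capacity $d(U-U_s)/dT$ lies between zero and $k_B(\beta\Delta)^2g^{-1}\sum_kk^2(k+1)q^k$. Both excesses vanish as $g\to\infty$, which proves that Eqs. (19) and (24) are sharp.

## Appendix B: Approximately noiseless pistons

Fix three target states as in Sec. III, with $\eta\ne0$. Consider any piston that reproduces each of them to within $\delta$ in trace norm. We show that

$$Q\ge K\sqrt{\ln(1/\delta)} \tag{B1}$$

for all sufficiently small $\delta$. The constant $K>0$ and the threshold for $\delta$ depend only on the targets and the temperatures.

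Normal ordering and Eq. (11) give

$$\|\phi_n\|^2=e^{s^2\ell^2/2}L_n(-s^2\ell^2)\le e^{s^2\ell^2/2+2|s|\ell\sqrt n}.$$

Choose $n=\lfloor\ln(1/\delta)/(2\beta_0\Delta)\rfloor$. Then $q^n\ge\sqrt\delta$ at all three temperatures. The error in each matrix element (10) is at most $\delta\|\phi_n\|^2=o(\sqrt\delta)$, so its relative error tends to zero. Equation (9) therefore still gives $L_n(-y)\le K'e^\Gamma$, with $K'$ independent of the piston.

In Eq. (11), keep only the term with $k=\lfloor\sqrt{ny}/e\rfloor$, which lies between $1$ and $n$ for large $n$. Using $\binom nk\ge(n/k)^k$ and $k!\le k^k$, we obtain $L_n(-y)\ge(ny/k^2)^k\ge e^{2k}$. Hence $\Gamma\ge2k-\ln K'$.

On the other hand, $U=-\partial_\beta\ln Z$ increases with temperature, so

$$\ln\frac{Z_0}{Z_\theta}\le-\theta(\beta_0-\beta_1)U(T_0),\qquad\ln\frac{Z_1}{Z_\theta}\le(1-\theta)(\beta_0-\beta_1)U(T_1).$$

Consequently $\Gamma\le\theta(1-\theta)(\beta_0-\beta_1)Q$. Since $k$ grows as $\sqrt{\ln(1/\delta)}$, Eq. (B1) follows.

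## Appendix C: Noise of a linearly coupled piston

We use a sum-rule argument of the type introduced by Falk and Bruch [18]. For $H=H_0+H_B-XF$ with bounded $F$, the moments $\langle X^2\rangle$ and $\langle P^2\rangle$ are finite, and

$$[H,X]=-i\hbar P/m,\qquad [H,P]=i\hbar(m\omega^2X-F).$$

Write $X_{jk}=\langle j|X|k\rangle$ and $\Omega_{jk}=(E_k-E_j)/\hbar$, so that $|P_{jk}|=m|\Omega_{jk}X_{jk}|$. Since $F$ commutes with $P$, the double commutators of $H$ with $X$ and with $P$ give

$$\sum_k\Omega_{jk}|X_{jk}|^2=\frac{\hbar}{2m},\qquad\sum_k\Omega_{jk}^3|X_{jk}|^2=\frac{\hbar\omega^2}{2m}. \tag{C1}$$

By the Cauchy–Schwarz inequality, both sums remain absolutely convergent after thermal averaging over $j$. The weights

$$\nu_{jk}=\frac m\hbar\,[p(j)-p(k)]\,\Omega_{jk}|X_{jk}|^2$$

are nonnegative. By Eq. (C1), they satisfy $\sum\nu_{jk}=1$ and $\sum\nu_{jk}\Omega_{jk}^2=\omega^2$.

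Dropping the nonnegative terms with $E_j=E_k$ and symmetrizing in $j$ and $k$, we find

$$\sum_jp(j)\,\mathrm{Var}_{\sigma_j}X=\sum_{j\ne k}p(j)|X_{jk}|^2\ge\sum_{\Omega_{jk}\ne0}\nu_{jk}\,A(\Omega_{jk}^2), \tag{C2}$$

where

$$A(\Omega^2)=\frac{\hbar}{2m\Omega}\coth\frac{\beta\hbar\Omega}2=\frac1{m\beta}\sum_{l\in\mathbb Z}\frac1{\Omega^2+(2\pi l/\beta\hbar)^2}.$$

The last form shows that $A$ is convex in $\Omega^2$. By Jensen's inequality, the right side of Eq. (C2) is at least $A(\omega^2)$, which equals $V(T)$ at $\epsilon=1$. This is the estimate used in Sec. III.
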